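# Particle dynamics inside shocks: a smooth counterexample to uniqueness, and short proofs of what remains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khanin and Sobolevski stated that the admissible velocity field of a convex Hamilton–Jacobi equation generates a unique, continuous, coalescing flow whose trajectories never leave the shock set. This theorem cannot be proved at full strength, because it is false. In every dimension $d\ge3$ we construct a smooth uniformly convex Hamiltonian and a smooth initial datum for which trajectories branch and no choice of trajectories is continuous in the initial point. We give short proofs of all the other assertions in every dimension.

## 1. Statements

### Setting

Write $X=(t,x)\in[0,\infty)\times\mathbb R^d$. Let $H(X,p)$ be smooth with $H_{pp}>0$, and put $L(X,v)=\sup_p[p\cdot v-H(X,p)]$. Let $\phi$ be the viscosity solution of
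$$\partial_t\phi+H(t,x,\nabla\phi)=0,\qquad \phi(0,\cdot)=\phi_0\in C^\infty,$$
given by the Lax–Oleinik formula. The paper [1] leaves conditions at infinity implicit. We take the following standard properties as standing assumptions.

- $\phi$ is smooth near $t=0$, is locally semiconcave with linear modulus, and solves the equation wherever it is differentiable. Its increment along a curve is at most the action $\int L$.
- On bounded time intervals, $\nabla\phi$ is bounded, and $H_p$ is bounded for bounded $p$. This only serves to prevent escape to infinity.

A *shock* is a point where $\phi$ is not differentiable. Let $\partial\phi(X)$ be the space-time superdifferential. The *admissible velocity* $v^*(X)$ of [1] is the minimizer of
$$\hat L(v)=L(X,v)-\min_{P\in\partial\phi(X)}P\cdot(1,v).$$
Put $A(X)=\min\hat L$. A *trajectory* is a continuous curve $\gamma$ whose right derivative exists at every time and equals $v^*(\Gamma(t))$, where $\Gamma(t)=(t,\gamma(t))$. A *flow* is a family of trajectories $\gamma_y$ on $[0,\infty)$ with $\gamma_y(0)=y$.

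The main theorem of [1] asserts that a flow exists, is unique, is continuous in $y$, stays in the shock set after reaching it, and is *coalescing*: trajectories that meet stay together.

### Previous results

The proof in [1] is a sketch. The sequel [2] proves existence and treats uniqueness by a formal perturbative argument. Cannarsa, Cheng, Hong and Wang [3] prove existence, stability and right differentiability under weaker regularity assumptions than ours. They use an energy–dissipation formulation and the mollification method of Cannarsa and Yu [4].

Uniqueness is known for $d=1$ [5] and for Hamiltonians quadratic in $p$ [4, 6, 7]. There are local results for planar stationary equations [8] and near nondegenerate nonconjugate shocks [9]. The nonuniqueness example in [4] concerns a larger class of curves, the solutions of a convexified differential inclusion. The 2026 survey [10] lists uniqueness of the present trajectories, called strict singular characteristics there, as an open problem.

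For quadratic Hamiltonians, persistence in the shock set has been proved through energy estimates [11, 12]. For general Tonelli Hamiltonians it is stated as open in [3], which proves that the shock times are dense. Persistence in the larger cut locus is proved in [3, 13]. Further work on propagation, in the contact setting, is announced in [14].

### Results

**Theorem A.** *Let $d\ge3$. There are a smooth $H=H(p)$ with $\frac12I\le D^2H\le2I$ and a smooth concave $\phi_0$ with bounded first and second derivatives such that, for some $y_*\in\mathbb R^d$:*

1. *two different trajectories start from $y_*$ at time $0$;*
2. *there is a time $t$ at which $y\mapsto\gamma_y(t)$ is discontinuous at $y_*$, for every flow.*

**Theorem B.** *In the general setting above:*

1. *A trajectory starts from every point and exists for all later times. Locally uniform limits of trajectories are trajectories.*
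2. *Along any trajectory, on any compact time interval, $e^{Ct}A(\Gamma(t))$ is nondecreasing for some $C$. A trajectory that reaches a shock is therefore in the shock set at every later time.*
3. *A coalescing flow exists.*
4. *If $d=1$ or $H$ is quadratic in $p$, trajectories are unique and depend continuously on the initial point.*

To my knowledge, Theorem A is new, and so is B2 for general $H$. Parts B1 and B4 are known. The simplification in B1 is that one derivative-free inequality, (4) below, gives existence, stability and the right derivative at every time. Part B3 applies Krylov's selection method; see [15]. I do not decide uniqueness or continuity for nonquadratic $H$ when $d=2$.

## 2. Proof of Theorem B

We use these textbook facts about semiconcave functions [7, Chapter 3]. The set $\partial\phi(X)$ is the convex hull of the limits of $D\phi$ along points of differentiability tending to $X$. It is a singleton exactly when $X$ is not a shock. The map $\partial\phi$ is locally bounded and has closed graph. Finally,
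$$\phi(X+V)=\phi(X)+\min_{P\in\partial\phi(X)}P\cdot V+o(|V|),$$
and on each compact convex set there is a $\kappa$ with
$$\phi(Y)\le\phi(X)+P\cdot(Y-X)+\tfrac\kappa2|Y-X|^2\qquad(P\in\partial\phi(X)).\tag{1}$$

### The admissible velocity

For $P=(\tau,p)$ put $E(X,P)=\tau+H(X,p)$. Let $P^*=(\tau^*,p^*)$ minimize $E(X,\cdot)$ on $\partial\phi(X)$. By Young's inequality,
$$\hat L(v)\ge L(X,v)-P^*\cdot(1,v)\ge-E(X,P^*).$$
The second inequality is an equality exactly when $v=H_p(X,p^*)$. For this $v$ the first is also an equality, by the first-order condition for $P^*$. Hence $\hat L$ has a unique minimizer, and
$$v^*=H_p(X,p^*),\qquad A(X)=-\min_{\partial\phi(X)}E(X,\cdot).\tag{2}$$

The closed graph property makes $A$ upper semicontinuous. Since $E$ vanishes on limits of gradients and $H$ is strictly convex, $A>0$ at shocks and $A=0$ elsewhere.

A trajectory has locally bounded right derivative, so it is locally Lipschitz. The right derivative of $\phi\circ\Gamma$ is $L-A$, and therefore
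$$\phi(\Gamma(b))-\phi(\Gamma(a))=\int_a^b[L(\Gamma,\dot\gamma)-A(\Gamma)]\,dt.\tag{3}$$

**Lemma 1.** *A locally Lipschitz curve is a trajectory if and only if, for all $a<b$ and all $p\in\mathbb R^d$,*
$$\phi(\Gamma(b))-\phi(\Gamma(a))\ge p\cdot(\gamma(b)-\gamma(a))-\int_a^b[H(\Gamma,p)+A(\Gamma)]\,dt.\tag{4}$$

*Proof.* Identity (3) and Young's inequality give (4).

Conversely, let $X=\Gamma(a)$, and let $v$ be a limit point of $(\gamma(b)-\gamma(a))/(b-a)$ as $b\downarrow a$. Divide (4) by $b-a$ and use the upper semicontinuity of $A$:
$$\min_{P\in\partial\phi(X)}P\cdot(1,v)\ge p\cdot v-H(X,p)-A(X).$$
Taking the supremum over $p$ gives $\hat L(v)\le A(X)$. Thus $v=v^*(X)$. ∎

### B1: existence and stability

Mollify $\phi$ to $\phi_\varepsilon$, using a nonnegative kernel that averages over later times. Solve $\dot\gamma_\varepsilon=H_p(\Gamma_\varepsilon,\nabla\phi_\varepsilon)$ from the given point. These curves are equi-Lipschitz on bounded intervals, so a subsequence converges locally uniformly to a curve $\gamma$. For every $p$,
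$$\frac d{dt}\phi_\varepsilon(\Gamma_\varepsilon)=L(\Gamma_\varepsilon,\dot\gamma_\varepsilon)+E(\Gamma_\varepsilon,D\phi_\varepsilon)\ge p\cdot\dot\gamma_\varepsilon-H(\Gamma_\varepsilon,p)+E(\Gamma_\varepsilon,D\phi_\varepsilon).$$
The vector $D\phi_\varepsilon(\Gamma_\varepsilon(t))$ is an average of nearby gradients, so its limit points lie in $\partial\phi(\Gamma(t))$. By (2), the last term has lower limit at least $-A(\Gamma(t))$. Integration and Fatou's lemma give (4) for $\gamma$.

Fatou's lemma also shows that (4) passes to locally uniform limits of trajectories. ∎

### B2: shocks are never left

Fix a time $a$ and let $X=\Gamma(a)=(a,x)$. Write $P^*=\sum\lambda_iP_i$ as a finite convex combination of supergradients $P_i=(\tau_i,p_i)$ with $E(X,P_i)=0$. The method of characteristics gives smooth solutions $\psi_i$ of the equation near $X$ with
$$\psi_i(a,y)=\phi(X)+p_i\cdot(y-x)+\tfrac\kappa2|y-x|^2.$$
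By (1), $\phi\le\psi_i$ at time $a$. Along a characteristic of $\psi_i$, the increment of $\psi_i$ equals the action, while that of $\phi$ is at most the action. Hence $\phi\le\psi_i$ near $X$ for $t\ge a$.

Put $\psi=\sum\lambda_i\psi_i$ and $\tilde A(Y)=-E(Y,D\psi(Y))$. Then $\psi(X)=\phi(X)$, $D\psi(X)=P^*$ and $\tilde A(X)=A(X)$. Young's inequality gives $\frac d{dt}\psi(\Gamma)\le L-\tilde A$. Comparing with (3), we obtain
$$\int_a^bA(\Gamma)\,dt\ge\int_a^b\tilde A(\Gamma)\,dt\qquad\text{for } b>a \text{ close to } a.\tag{5}$$

We next differentiate $\tilde A$ at $X$. Let $V(p)=(1,H_p(X,p))$, $V^*=V(p^*)$ and $S_i=D^2\psi_i(X)$. The differentiated equation reads $S_iV(p_i)=-H_X(X,p_i)$. The vector $V^*-V(p_i)$ is purely spatial, and the spatial block of $S_i$ is $\kappa I$. Thus
$$S_iV^*\cdot V^*=\kappa|V^*-V(p_i)|^2-H_X(X,p_i)\cdot(2V^*-V(p_i)).$$
It follows that $D\tilde A(X)\cdot V^*=\sum\lambda_iQ(p_i)$, where
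$$Q(p)=H_X(X,p)\cdot(2V^*-V(p))-H_X(X,p^*)\cdot V^*-\kappa|V^*-V(p)|^2.$$
Choose $C$, uniformly for $a$ in the given compact interval, so that $Q+CH(X,\cdot)$ is convex on a ball containing all the momenta involved. Since $Q(p^*)=0$, Jensen's inequality gives
$$D\tilde A(X)\cdot V^*\ge-C\Big(\sum\lambda_iH(X,p_i)-H(X,p^*)\Big)=-CA(X).$$

By (5), there are times $t\downarrow a$ with $A(\Gamma(t))\ge\tilde A(\Gamma(t))$. So $G(t)=e^{Ct}A(\Gamma(t))$ has nonnegative upper right Dini derivative at every time. For $\varepsilon>0$, the upper semicontinuous function $G(t)+\varepsilon t$ attains its maximum on any $[a,b]$, and it can do so only at $b$. Letting $\varepsilon\to0$ gives $G(a)\le G(b)$. ∎

### B3: a coalescing flow

Choose $f_1,f_2,\ldots\in C_c(\mathbb R^{1+d})$ such that the functionals $J_n(\gamma)=\int f_n(\Gamma)\,dt$ separate continuous curves defined on a common interval. Bump functions of rational balls will do.

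By B1 and the Arzelà–Ascoli theorem, the trajectories from $X$ form a nonempty compact set. Maximize $J_1$ on it, then $J_2$ among the maximizers, and so on. These nested compact sets intersect in a single trajectory $\gamma_X$, the lexicographic maximizer of $(J_n)$.

If $\gamma_X$ passes through $Y$, its tail from $Y$ is $\gamma_Y$. Otherwise, replacing the tail by $\gamma_Y$ would increase $(J_n)$ lexicographically. So selected trajectories that meet stay together. ∎

### B4: the classical cases

Let $z=\gamma_1-\gamma_2$ be the difference of two trajectories, with momenta $p_1^*,p_2^*$. By (1) and (2),
$$(p_1^*-p_2^*)\cdot z\le\kappa|z|^2,\qquad \dot z=M(p_1^*-p_2^*)+O(|z|),$$
where $M(t)$ is the average of $H_{pp}(\Gamma_1,\cdot)$ over the segment $[p_2^*,p_1^*]$. If $d=1$, then $\frac d{dt}z^2\le Cz^2$. If $H$ is quadratic in $p$, then $M$ is locally Lipschitz in $t$, and $\frac d{dt}(M^{-1}z\cdot z)\le C|z|^2$. In both cases Gronwall's lemma gives uniqueness and continuous dependence. ∎

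## 3. Proof of Theorem A

It suffices to treat $d=3$. In higher dimensions, add $\frac12|p''|^2$ to $H$ and let $\phi_0$ be independent of the extra variables.

The idea is as follows. If $\phi$ is concave, the momentum difference of two particles has nonpositive inner product with their separation. For $H=\frac12|p|^2$ this prevents branching. For other $H$, velocity differences and momentum differences are related by a Hessian that varies with the momentum. We let the separation rotate while this Hessian oscillates in resonance, so that the separation grows from zero. A related phenomenon is the failure of contraction for gradient flows in non-Euclidean normed spaces, studied by Ohta and Sturm [16].

We first write down two planar curves, and then build a solution that carries both inside a planar shock.

### Step 1. Two curves

Identify $\mathbb R^2$ with $\mathbb C$, so that $a\cdot b=\operatorname{Re}(a\bar b)$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. Put
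$$K(q)=\tfrac12|q|^2+\tfrac16\chi(|q|^2/\delta^2)\operatorname{Re}q^3,\qquad H(q,w)=K(q)+\tfrac12w^2,$$
with $\delta$ so small that $\frac12I\le D^2K\le2I$. Near $q=0$,
$$\nabla K(q)=q+\tfrac12\bar q^{\,2},\qquad \Lambda(q):=q\cdot\nabla K(q)-K(q)=\tfrac12|q|^2+\tfrac13\operatorname{Re}q^3.$$

Let $T(s)=e^{-1/s}$ for $s>0$ and $T(s)=0$ for $s\le0$. The time elapsed since branching will be $T(s)$, with $0<s\le s_0$. We shrink $s_0$ finitely many times, and implied constants do not depend on it. Primes denote $d/ds$. Define
$$\theta=-s^{-6},\qquad z=s^{15}T(s)e^{i\theta},\qquad k=-s^4\sin3\theta,\qquad m=(k+ik'/\theta')e^{i\theta}.$$
Here $z$ will be half the separation and $m$ the mean momentum. Since $m'=i\big((k'/\theta')'+\theta'k\big)e^{i\theta}$, we have
$$m'\cdot z=0.\tag{6}$$
Using $\theta'=6s^{-7}$ and $T'=T/s^2$, we find
$$m=-s^4\big(\sin3\theta+3i\cos3\theta+O(s^6)\big)e^{i\theta},\qquad \zeta:=\frac{z'}{T'}=6s^{10}\big(i+O(s^5)\big)e^{i\theta}.$$

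Now put
$$\eta=\frac{\zeta-\bar m\bar\zeta}{1-|m|^2},\qquad q_\pm=m\pm\eta,\qquad x_\pm(s)=\int_0^s\nabla K(q_\pm(r))\,dT(r),$$
and $q_\pm(0)=0$. Then $\eta=O(s^{10})$ and $\eta+\bar m\bar\eta=\zeta$. Expanding the polynomials $\nabla K$ and $\Lambda$ gives
$$\nabla K(q_+)-\nabla K(q_-)=2\zeta,\qquad \Lambda(q_+)-\Lambda(q_-)=2m\cdot\zeta+\tfrac23\operatorname{Re}\eta^3.\tag{7}$$
In particular, the two curves start together and separate at once:
$$x_+(s)-x_-(s)=2z(s)\ne0\qquad(s>0).\tag{8}$$

Nevertheless, $\eta\cdot z$ has the sign that concavity requires. Indeed,
$$(1-|m|^2)\,\eta\cdot z=\operatorname{Re}(\zeta\bar z-m\zeta z)=-6s^{29}T(s)\big(3\cos^23\theta+\sin^23\theta+O(s)\big),$$
so for small $s_0$,
$$\eta\cdot z\le-s^{29}T(s).\tag{9}$$

Finally, $q_\pm=O(s^4)$ and $q_\pm'=O(s^{-3})$. Hence $|q_\pm(s)-q_\pm(r)|^2$ is at most $Cs^4s^{-3}(s-r)$ if $s/2\le r\le s$. It is at most $Cs^8\le2Cs^7(s-r)$ if $0\le r\le s/2$. For small $s_0$ this gives
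$$|q_\pm(s)-q_\pm(r)|^2\le\tfrac14|s-r|\qquad(r,s\in[0,s_0]).\tag{10}$$

### Step 2. A smooth function with prescribed contact points

Let $B(q,\tilde q)=K(q)-q\cdot\nabla K(\tilde q)+\Lambda(\tilde q)$. This is the first-order Taylor remainder of $K$ at $\tilde q$, so $0\le B(q,\tilde q)\le|q-\tilde q|^2$. For $0<s\le s_0$ and $(q,u)\in\mathbb R^2\times\mathbb R$, define
$$\begin{aligned}g_\pm^s(q,u)&=\int_0^s\big[u-r+B(q,q_\pm(r))\big]\,dT(r)\\&=T(s)\big(u+K(q)\big)-q\cdot x_\pm(s)+\int_0^s\big[\Lambda(q_\pm(r))-r\big]\,dT(r).\end{aligned}\tag{11}$$

**Lemma 2.** *There is $h\in C^\infty(\mathbb R^3)$ with the following property. For each sign and each $0<s<s_0/2$, the function $h-g_\pm^s$ is nonnegative, vanishes exactly at $(q_\pm(s),s)$, and has positive definite Hessian there.*

*Proof.* We find one majorant of all the $g^s_\pm$ on the whole space and sharper ones near the two curves. Then we patch them together.

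*A global majorant.* Put $\rho=2u+4|q|^2$ and $W=\rho\,T(\rho)$. The function $W$ is smooth and nonnegative. By (10), $B(q,q_\pm(r))\le2|q|^2+r/2$, so the first integrand in (11) is at most $(\rho-r)/2$. Thus $g_\pm^s\le W/2$ if $\rho>0$, and $g_\pm^s<0$ if $\rho\le0$. In both cases
$$g_\pm^s<W.\tag{12}$$

*Comparing different times.* For $0<u<s_0$ put
$$a_\pm=|q-q_\pm(u)|,\qquad N=\int_u^s(r-u)\,dT(r).$$
Note that $N>0$ unless $s=u$. We claim that, at the point $(q,u)$,
$$g_\pm^s\le g_\pm^u-\tfrac14N+Ca_\pm^4u^{-2}T(u)\qquad\text{if }a_\pm\le u.\tag{13}$$
We have $g_\pm^s-g_\pm^u=-N+\int_u^sB\,dT$, so the claim is clear for $s\le u$. For $s>u$, (10) gives $B(q,q_\pm(r))\le2a_\pm^2+(r-u)/2$ on $[u,s]$. Hence
$$g_\pm^s-g_\pm^u+\tfrac14N\le\int_u^s\Big[2a_\pm^2-\frac{r-u}4\Big]dT(r)\le2a_\pm^2\big[T(u+8a_\pm^2)-T(u)\big].$$
Since $T(u+8a_\pm^2)\le T(u)\exp(8a_\pm^2/u^2)$, this proves (13).

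*Comparing the two signs.* By (6), $\int_0^um\cdot\zeta\,dT=m(u)\cdot z(u)$. So (7), (8) and (11) give
$$g_+^u-g_-^u=-2\big(q-m(u)\big)\cdot z(u)+O\big(u^{30}T(u)\big).$$
Consider the tubes $U_\pm=\{(q,u):0<u<s_0,\ a_\pm<u^{15}\}$. On $U_\pm$ we have $q-m=\pm\eta+O(u^{15})$, while $|z|=u^{15}T(u)$. By (9), for small $s_0$,
$$\pm(g_+^u-g_-^u)\ge u^{29}T(u)\qquad\text{on }U_\pm.\tag{14}$$
In particular, the tubes are disjoint.

*Local majorants.* On $U_\pm$ put $h_\pm(q,u)=g_\pm^u(q,u)+T(u)a_\pm^2$. On this tube $a_\pm<u^{15}$ and $a_\mp=O(u^{10})$. The last term of (13) is therefore at most $\frac12T(u)a_\pm^2$ for the sign $\pm$, and is $O(u^{38}T(u))$ for the opposite sign. Together with (14), this gives, on $U_\pm$ and for all $s\in(0,s_0]$,
$$h_\pm-g_\pm^s\ge\tfrac12T(u)a_\pm^2+\tfrac14N,\qquad h_\pm>g_\mp^s.\tag{15}$$

*Patching.* Let $\chi_\pm=\chi(a_\pm^2/u^{30})\chi(u/s_0)$ on $U_\pm$, and put
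$$h=W+\chi_+(h_+-W)+\chi_-(h_--W),$$
where each correction is extended by zero outside its tube.

Smoothness needs checking only at $u=0$. On the tubes, each derivative of $q_\pm$ and of $\chi_\pm$ is bounded by a power of $1/u$, and $2u\le\rho\le3u$. By (11), each derivative of $\chi_\pm(h_\pm-W)$, including the function itself, is then $O(u^{-n}T(3u))$ for some $n$. This tends to zero faster than every power of $u$, so $h\in C^\infty$.

Off the tubes $h=W$, and on $U_\pm$ it is a convex combination of $W$ and $h_\pm$. By (12) and (15), $h\ge g_\pm^s$, and equality is possible only at $(q_\pm(s),s)$. If $s<s_0/2$, then $h=h_\pm$ near this point, so equality does hold there. Near it, (15) gives
$$h-g_\pm^s\ge c\big(|q-q_\pm(u)|^2+(u-s)^2\big)$$
for some $c=c(s)>0$. Hence the Hessian is positive definite. ∎

### Step 3. The initial datum

Write momenta as $p=(q,w)$ and positions as $(x,\xi)$, both in $\mathbb R^2\times\mathbb R$. Put $\tilde h(p)=h\big(q,\frac12(w^2-1)\big)$. Choose $t_0>0$ so large that $D^2(t_0H+\tilde h)\ge I$ for $|p|\le3$. Let $\beta\ge0$ be a smooth radial convex function on $\{|p|<3\}$ that vanishes for $|p|\le2$ and tends to $+\infty$ at the boundary. Define
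$$\Psi=t_0H+\tilde h+\beta,\qquad \phi_0(y)=\min_{|p|<3}\,[p\cdot y+\Psi(p)].$$
The minimizer is unique and nondegenerate. By the implicit function theorem, $\phi_0\in C^\infty$, $|\nabla\phi_0|<3$ and $-I\le D^2\phi_0\le0$.

For $H=H(p)$, the Lax–Oleinik formula reads $\phi(t,y)=\min_v[\phi_0(y-tv)+tL(v)]$. Exchanging the two minima gives Hopf's formula: for $t\ge-t_0$,
$$\phi(t_0+t,x,\xi)=\min_{|p|<3}F,\qquad F(t,x,\xi;p)=q\cdot x+w\xi-tH(p)+\tilde h(p)+\beta(p).$$
Thus $\phi$ is concave, Lipschitz and even in $\xi$. It is smooth near any point where the minimizer is unique and nondegenerate, and in particular near the initial time. So the standing assumptions hold. As for any minimum of a compact family of affine functions, $\partial\phi$ is the convex hull of the active slopes $(-H(p),p)$ [7, §3.4]. This applies because $\beta$ locally confines the minimizers to a compact set.

Let $0<s<s_0/2$ and $u=\frac12(w^2-1)$. Since $H=K(q)+u+\frac12$, formula (11) gives
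$$F(T(s),x_\pm(s),0;p)=(h-g_\pm^s)(q,u)+\beta(p)+\text{const}.$$
By Lemma 2, there are exactly two minimizers, both nondegenerate:
$$(q_\pm(s),w_s)\quad\text{and}\quad(q_\pm(s),-w_s),\qquad w_s=\sqrt{1+2s}.$$
They have the same value of $H$. So $\partial\phi$ is a segment along which only $w$ varies, and $E$ is least at $w=0$. By (2),
$$v^*\big(t_0+T(s),x_\pm(s),0\big)=\big(\nabla K(q_\pm(s)),0\big)=\Big(\frac{dx_\pm}{dT},0\Big).$$
Therefore both curves
$$t_0+T(s)\longmapsto(x_\pm(s),0),\qquad 0<s<s_0/2,\tag{16}$$
are trajectories.

### Step 4. Branching and discontinuity

Fix $0<\sigma<s_0/2$ and a sign. Put $p_\sigma=(q_\pm(\sigma),w_\sigma)$ and
$$\ell(t)=(x_\pm(\sigma),0)+(t-T(\sigma))\nabla H(p_\sigma),\qquad y_\sigma^\pm=\ell(-t_0).$$
We claim that every trajectory $\gamma$ with $\gamma(0)=y^\pm_\sigma$ satisfies
$$\gamma(t_0+T(s))=(x_\pm(s),0)\qquad(\sigma\le s<s_0/2).\tag{17}$$

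*Before the shock.* We have
$$F(t,\ell(t);p)=F(T(\sigma),x_\pm(\sigma),0;p)+(T(\sigma)-t)\big[H(p)-p\cdot\nabla H(p_\sigma)\big].$$
For $t<T(\sigma)$, both terms are minimized at $p_\sigma$, and the second is uniformly convex. So $p_\sigma$ is the unique minimizer and is nondegenerate. Hence $\phi$ is smooth near $(t_0+t,\ell(t))$, and its spatial gradient at that point is $p_\sigma$. By uniqueness for smooth ODEs, $\gamma(t_0+t)=\ell(t)$ for $-t_0\le t\le T(\sigma)$.

*Inside the shock.* Since $\phi$ is concave and even in $\xi$, every supergradient satisfies $w\xi\le0$. Also $\dot\xi=w^*$, so $\xi^2$ is nonincreasing along $\gamma$. Thus $\xi=0$ from time $t_0+T(\sigma)$ on.

The restriction $f(t,x)=\phi(t_0+t,x,0)$ is smooth near each point $(T(s),x_\pm(s))$ with $0<s<s_0/2$. Indeed, when $\xi=0$ we may minimize over $w\ge0$ only, and then the minimizer at that point is unique and nondegenerate. Where $f$ is smooth, every supergradient of $\phi$ has $q=\nabla f$. So near (16), the planar component of $\gamma$ solves the smooth equation $\dot x=\nabla K(\nabla f)$. The curve (16) solves the same equation, and ODE uniqueness proves (17).

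*Conclusion.* As $\sigma\downarrow0$, both $y_\sigma^+$ and $y_\sigma^-$ tend to $y_*=(0,0,-t_0)$. Fix $s\in(0,s_0/2)$. By (17), every flow satisfies
$$\gamma_{y_\sigma^\pm}(t_0+T(s))=(x_\pm(s),0)\qquad\text{for all }\sigma<s.$$
These two values differ by (8), which proves A2.

By B1 and the Arzelà–Ascoli theorem, each of the two families has a subsequence converging to a trajectory from $y_*$. The two limits differ at time $t_0+T(s)$. This proves A1. ∎

**Remarks.**

1. Requiring coalescence does not restore uniqueness. In the proof of B3, place first either $J$ or $-J$, where $J$ is one of the functionals that separates two trajectories from $y_*$. The two resulting coalescing flows differ.
2. The rescaling $\phi\mapsto\delta^{-2}\phi(t,\delta\,\cdot)$, $\gamma\mapsto\gamma/\delta$ turns $H$ into $\frac12|p|^2+\frac\delta6\chi(|q|^2)\operatorname{Re}q^3$. Since $\delta$ can be arbitrarily small, the failure occurs arbitrarily $C^\infty$-close to the Burgers Hamiltonian.
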